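\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbE}{\mathbb E}
\newcommand{\Ee}{{\boldsymbol E}}
\newcommand{\bfS}{{\boldsymbol S}}
\newcommand{\bfG}{{\boldsymbol G}}
\newcommand{\bfu}{{\boldsymbol u}}
\newcommand{\bfv}{{\boldsymbol v}}
\newcommand{\bfz}{{\boldsymbol z}}
\newcommand{\bff}{{\boldsymbol f}}
\newcommand{\bfeps}{{\boldsymbol\varepsilon}}
\newcommand{\bM}{\mathbf M}
\newcommand{\bK}{\mathbf K}
\newcommand{\pme}{\varphi_{\scriptscriptstyle\rm ME}}
\newcommand{\pch}{\varphi_{\scriptscriptstyle\rm CH}}
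\newcommand{\pth}{\varphi_{\scriptscriptstyle\rm TH}}
\newcommand{\ptot}{\varphi_{\scriptscriptstyle\rm TOT}}
\newcommand{\eterm}{e_{\scriptscriptstyle\rm TH}}
\newcommand{\Emc}{\mathscr E_{\scriptscriptstyle\rm MC}}
\newcommand{\Etot}{\mathscr E_{\scriptscriptstyle\rm TOT}}
\newcommand{\cW}{\mathscr W}
\newcommand{\cC}{\mathscr C}
\newcommand{\dd}{\mathfrak d}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dS}{\,{\rm d}S}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\wto}{\rightharpoonup}

\title{Damageable thermo-visco-elastic materials under diffusion:\\ a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Roub\'\i\v cek and Tomassetti for a visco-elastic solid with phase transformations, diffusion, heat transfer and rate-independent damage. The elastic forces are discretised explicitly. The dissipation rate is shown to converge weakly in $L^1$, so strong convergence of the viscous rates is not needed. Semistability passes to the limit by a translation and a truncation. Several of the original hypotheses, among them semiconvexity and coercivity of the elastic energy, turn out to be superfluous. Some misprints and two untenable regularity claims in the original statement are corrected.
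\end{abstract}

\noindent\textbf{AMS classification:} 35K55, 35Q74, 74A15, 74R20, 74N10, 80A17.

\medskip
\noindent\textbf{Keywords:} Kelvin--Voigt solids, rate-independent damage, diffusion, heat equation with $L^1$ data, semistability, time discretisation, weak solutions.

\section{Introduction}

Roub\'\i\v cek and Tomassetti \cite{RT} introduced a model of a damageable solid that is aimed at metal hydrides, porous rocks, concrete and other materials. The body occupies a domain $\Omega\subset\R^3$ during a time interval $I=[0,T]$, and the unknowns are
\begin{itemize}\setlength{\itemsep}{0pt}
\item the displacement $\bfu$, with values in $\R^3$,
\item a phase field $\chi$, with values in a convex set $K\subset\R^N$,
\item the concentration $c$ of a diffusant and its chemical potential $\mu$,
\item the damage variable $d\in[0,1]$, which cannot increase in time,
\item the temperature $\theta\ge0$ and the thermal energy $w$.
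\end{itemize}
Their main result \cite[Theorem 4.2]{RT} asserts that weak solutions exist and conserve the total energy. We prove it again, without using any lemma of \cite{RT}. The printed statement needs some corrections, all of which are listed in Section~\ref{sec:data}.

The notion of solution comes from the energetic formulation of Mielke and Theil \cite{MT}, adapted to viscous and thermal effects by Roub\'\i\v cek \cite{R10}; see also \cite[Chapter 5]{MR}. The closest other result is that of Lazzaroni, Rossi, Thomas and Toader \cite{LRTT}, which includes thermal expansion but neither a phase field nor diffusion. An abstract isothermal theory is given in \cite{RoTh}, and a related poroelastic model is treated in \cite{R17}. We know of no other proof of the theorem of \cite{RT}.

From \cite{R10,RT} we keep the general plan: discretise in time, prove an energy equality for the limit, and use it to control the heat sources. The splitting into four substeps and the test that gives compactness of the strain are also taken from \cite{RT}. The simplifications are the following.
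\begin{enumerate}
\item Viscosity makes the elastic forces terms of lower order, so we evaluate them at the previous time level. The mechanical substep is then convex. The semiconvexity assumption, its correction terms, and the cancellation of elastic energies between substeps all disappear.
\item The heat equation is linear in the dissipation rate, so weak $L^1$ convergence of that rate is enough. A single lower semicontinuity inequality, \eqref{key} below, gives both this convergence and the flow rule for $\chi$, and damage plays no part in it. It replaces the two separate limit arguments in Steps 4 and 8 of \cite[Proposition 5.5]{RT}, including the compactness by strict convexity \cite{Vis} used there.
\item To pass to the limit in semistability with a competitor $\tilde d\le d$, we use the sequence $(d_\tau-d+\tilde d)^+$. This is the familiar binomial trick for quadratic energies (see \cite{MR}) followed by a truncation. It replaces the construction of Thomas and Mielke \cite{TM}, which was designed for general gradient exponents.
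\item Since $d$ is monotone in time, uniform partitions suffice for the lower energy estimate, in place of the special Riemann sums of \cite{DFT}. The measure $\dot d$ is never multiplied by anything, so neither continuity of $\chi$ nor $H^2$ regularity is needed.
\end{enumerate}

Section~\ref{sec:model} recalls the equations, Section~\ref{sec:data} states the theorem, and Section~\ref{sec:proof} proves it.

We write $\Gamma=\partial\Omega$, $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\Gamma$. Spaces such as $L^p$ and $H^1$ are taken over $\Omega$ unless another set is shown, and may be vector valued. The norm and scalar product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\langle\cdot,\cdot\rangle$ is a duality pairing. By ${\rm B}(I;X)$ we mean the bounded, measurable, everywhere defined maps $I\to X$. The positive constants $C$ and $\epsilon$ may change from line to line.

\section{The model: free energy and governing equations}\label{sec:model}

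The elastic strain is $\Ee=\bfeps(\bfu)-\bbE\chi$, where $\bfeps(\bfu)$ is the symmetric gradient and $\bbE:\R^N\to\R^{3\times3}_{\rm sym}$ is linear. We abbreviate
\[
s=(\Ee,\chi,c,d,\theta),\qquad y=(\Ee,\chi).
\]
The free energy consists of $\frac{\kappa_1}2|\nabla\chi|^2+\frac{\kappa_2}2|\nabla d|^2$, the indicator functions $\delta_K(\chi)$ and $\delta_{[0,1]}(d)$, and
\[
\ptot(s)=\pme(\Ee,\chi,d)+\pch(\chi,c)+\pth(\chi,\theta).
\]
Put $\eterm=\pth-\theta\partial_\theta\pth$ and $a=\partial_\chi\pth$. The dissipation potential of the phase field is $\zeta(s,\dot\chi)$. That of damage is $\xi(\chi,\dot d)=\alpha(\chi)|\dot d|$ for $\dot d\le0$, and $+\infty$ otherwise. Their subdifferentials are taken with respect to the rate. The constitutive relations are
\begin{equation}\label{const}
\begin{gathered}
\bfS=\partial_\Ee\pme(s)+\bbD\dot\Ee,\qquad \mu=\partial_c\pch(\chi,c),\qquad w=\eterm(\chi,\theta),\\
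\sigma\in\partial\zeta(s,\dot\chi),\qquad \sigma_{\rm r}\in\partial\delta_K(\chi),
\end{gathered}
\end{equation}
and the rate of viscous and diffusive dissipation is
\begin{equation}\label{R}
R=\bbD\dot\Ee:\dot\Ee+\sigma\cdot\dot\chi+\bM(s)\nabla\mu\cdot\nabla\mu .
\end{equation}
The system derived in \cite{RT} reads
\begin{subequations}\label{system}
\begin{align}
&\varrho\ddot\bfu-\operatorname{div}\bfS=\bff,\\
&\sigma-\kappa_1\Delta\chi+\sigma_{\rm r}+\partial_\chi\ptot(s)-\bbE^\top\bfS=0,\\
&\dot c-\operatorname{div}(\bM(s)\nabla\mu)=0,\\
&\partial\xi(\chi,\dot d)-\kappa_2\Delta d+\partial_d\pme(s)+\partial\delta_{[0,1]}(d)\ni0,\\
&\dot w-\operatorname{div}(\bK(s)\nabla\theta)=R+a(\chi,\theta)\cdot\dot\chi-\alpha(\chi)\dot d .
\end{align}
\end{subequations}
Its boundary and initial conditions are
\begin{gather}
\bfS\mathbf n=\bff_{\rm s},\quad \partial_{\mathbf n}\chi=0,\quad \bM\nabla\mu\cdot\mathbf n=h_{\rm s},\quad \partial_{\mathbf n}d=0,\quad \bK\nabla\theta\cdot\mathbf n=q_{\rm s}\quad\text{on }\Sigma,\\
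(\bfu,\dot\bfu,\chi,c,d,w)|_{t=0}=(\bfu_0,\bfv_0,\chi_0,c_0,d_0,w_0).\label{IC}
\end{gather}

The flow rule for $d$ will be expressed through
\[
W(y,d)=\pme(\Ee,\chi,d)-\alpha(\chi)d,\qquad
\cW(y,d)=\int_\Omega W(y,d)+\frac{\kappa_2}2|\nabla d|^2\dx .
\]
We call $d\in H^1$ \emph{semistable at} $y$ if
\begin{equation}\label{semi}
\cW(y,d)\le\cW(y,\tilde d)\qquad\text{for all }\tilde d\in H^1\text{ with }0\le\tilde d\le d .
\end{equation}

\section{Data qualification, weak solutions, and the existence theorem}\label{sec:data}

Let $\Omega$ be a bounded Lipschitz domain, let $K$ be closed and convex, let $\varrho,\kappa_1,\kappa_2>0$, and let $\bbD$ be symmetric and positive definite on $\R^{3\times3}_{\rm sym}$. For states with $\chi\in K$, $d\in[0,1]$ and $\theta\ge0$ we assume:
\begin{subequations}\label{ass}
\begin{align}
&\pme\in C^1\text{ is convex in }\Ee,\qquad |\partial_y\pme|\le C(1+|\Ee|);\label{a-me}\\
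&\pch\in C^2,\qquad \partial^2_{cc}\pch\ge\epsilon,\qquad |\partial^2_{\chi c}\pch|+|\partial_\chi\pch(\chi,0)|\le C;\label{a-ch}\\
&\pch\ge\epsilon c^2,\qquad |\partial_c\pch|\le C(1+\pch);\label{a-ch2}\\
&\pth\in C^2,\quad \epsilon\le\partial_\theta\eterm\le C,\quad|\partial_\chi\eterm|\le C,\quad |a|^2\le C(1+|\chi|+\theta)\quad\text{for }\theta>0;\label{a-th}\\
&\eterm\text{ and }a\text{ extend continuously by }0\text{ to }\theta=0;\label{a-th0}\\
&\bM\text{ and }\bK\text{ are continuous, bounded and uniformly positive definite};\label{a-MK}\\
&\zeta\text{ is continuous},\quad\zeta(s,\cdot)\text{ is convex},\quad \epsilon|\eta|^2\le\zeta(s,\eta)\le C(1+|\eta|^2);\label{a-zeta}\\
&\sigma\cdot\eta\ge0\text{ whenever }\sigma\in\partial\zeta(s,\eta);\label{a-zeta2}\\
&\alpha\in C^1,\qquad 0\le\alpha\le C,\qquad|\alpha'|\le C.\label{a-alpha}
\end{align}
\end{subequations}
The initial data and the loads satisfy
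\begin{subequations}\label{data}
\begin{align}
&\bfu_0,\chi_0,d_0\in H^1,\qquad \bfv_0,c_0\in L^2,\qquad \pch(\chi_0,c_0)\in L^1,\qquad 0\le w_0\in L^1,\\
&\chi_0\in K\text{ and }d_0\in[0,1]\text{ a.e.},\qquad d_0\text{ is semistable at }y_0=(\bfeps(\bfu_0)-\bbE\chi_0,\chi_0),\\
&\bff\in L^2(Q),\qquad \bff_{\rm s},h_{\rm s}\in L^2(\Sigma),\qquad 0\le q_{\rm s}\in L^1(\Sigma).
\end{align}
\end{subequations}
We define $\ell,h\in L^2(I;(H^1)^*)$ by $\langle\ell,\bfz\rangle=(\bff,\bfz)+\int_\Gamma\bff_{\rm s}\cdot\bfz\dS$ and $\langle h,z\rangle=\int_\Gamma h_{\rm s}z\dS$.

Three comments on these assumptions are in order.
\begin{enumerate}
\item Some of them are tacit in \cite{RT}. These are the conditions on $K,\varrho,\kappa_i,\bbD$, the continuity of $\zeta$, the finiteness of the initial energy, and \eqref{a-th0}, which is used in formula (4.6) and Lemma 5.1 there. (For $\varrho=0$ the traction problem would require balanced loads.)
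\item The others follow from \cite[(4.1)--(4.3)]{RT} after adding a constant to $\pch$. In particular, the bound on $a$ comes from (4.1q) there at $\Ee=0$, $c=d=0$, because $\pme(0,\cdot,0)$ and $\pch(\cdot,0)$ are Lipschitz. The bound on $\alpha'$ follows from those on $\alpha$ and $\alpha''$.
\item By \eqref{a-ch}, \eqref{a-th} and \eqref{a-th0}, the relations for $\mu$ and $w$ in \eqref{const} can be inverted:
\[
c=\gamma(\chi,\mu),\qquad\theta=\vartheta(\chi,w),
\]
where $\gamma$ is Lipschitz on $K\times\R$ and $\vartheta$ is Lipschitz on $K\times[0,\infty)$. Moreover, for $\sigma\in\partial\zeta(s,\eta)$,
\begin{equation}\label{growth}
\begin{gathered}
\epsilon\theta\le w\le C\theta,\qquad|\partial_\chi\pch|\le C(1+|c|),\qquad |W|+|\partial_yW|^2\le C(1+|y|^2),\\
|\partial_y\ptot(s)|^2\le C(1+|y|^2+c^2+\theta),\qquad
|\sigma|\le C(1+|\eta|),\qquad \sigma\cdot\eta\ge\epsilon|\eta|^2-C .
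\end{gathered}
\end{equation}
\end{enumerate}

\begin{definition}\label{def}
A weak solution of \eqref{system}--\eqref{IC} is a tuple $(\bfu,\chi,c,d,\theta,\mu,w)$ with
\begin{gather*}
\bfu\in H^1(I;H^1),\quad\dot\bfu,c\in C(I;L^2),\quad \chi\in C(I;H^1)\cap H^1(I;L^2),\quad\mu\in L^2(I;H^1),\\
d\in{\rm B}(I;H^1)\cap{\rm BV}(I;L^1),\quad w\in L^\infty(I;L^1),\quad \theta\in L^r(I;W^{1,r})\ \text{ for all }1\le r<5/4,
\end{gather*}
which has the following properties. The function $d\ge0$ is nonincreasing in time, $\theta\ge0$, and $(\bfu,\chi,d)(0)=(\bfu_0,\chi_0,d_0)$. The relations \eqref{const} hold a.e.\ with some $\sigma,\sigma_{\rm r}\in L^2(Q)$. Finally, with $R$ from \eqref{R} and $H=R+(a(\chi,\theta)+\alpha'(\chi)d)\cdot\dot\chi$,
\begin{subequations}\label{weak}
\begin{align}
&\int_Q\bfS:\bfeps(\bfz)-\varrho\dot\bfu\cdot\dot\bfz\dx\dt=\int_0^T\langle\ell,\bfz\rangle\dt+\varrho(\bfv_0,\bfz(0)),\label{w-u}\\
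&\int_Q\zeta(s,z)+\big(\partial_\chi\ptot(s)-\bbE^\top\bfS+\sigma_{\rm r}\big)\cdot(z-\dot\chi)+\kappa_1\nabla\chi:\nabla z\dx\dt\nonumber\\
&\hspace{10em}\ge\int_Q\zeta(s,\dot\chi)\dx\dt+\frac{\kappa_1}2\|\nabla\chi(T)\|^2-\frac{\kappa_1}2\|\nabla\chi_0\|^2,\label{w-chi}\\
&\int_Q\bM(s)\nabla\mu\cdot\nabla z-c\dot z\dx\dt=\int_0^T\langle h,z\rangle\dt+(c_0,z(0)),\label{w-c}\\
&d(t)\text{ is semistable at }y(t)\text{ for every }t\in I,\label{w-d}\\
&\int_Q\bK(s)\nabla\theta\cdot\nabla z-(w+\alpha(\chi)d)\dot z-Hz\dx\dt\nonumber\\
&\hspace{10em}=\int_\Sigma q_{\rm s}z\dS\dt+\int_\Omega(w_0+\alpha(\chi_0)d_0)z(0)\dx,\label{w-heat}\\
&\Big[\Emc-\int_\Omega\alpha(\chi)d\dx\Big]_0^t+\int_0^t\!\!\int_\Omega H\dx\dt=\int_0^t\langle\ell,\dot\bfu\rangle+\langle h,\mu\rangle\dt\quad\text{for every }t\in I.\label{w-en}
\end{align}
\end{subequations}
The test functions range over $H^1(Q)$ in \eqref{w-u} and \eqref{w-c}, over $L^2(I;H^1)$ in \eqref{w-chi}, and over $W^{1,\infty}(Q)$ in \eqref{w-heat}. Except in \eqref{w-chi}, they vanish at $t=T$. The mechano-chemical energy is
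\[
\Emc=\int_\Omega\frac\varrho2|\dot\bfu|^2+\pme(\Ee,\chi,d)+\pch(\chi,c)+\frac{\kappa_1}2|\nabla\chi|^2+\frac{\kappa_2}2|\nabla d|^2\dx .
\]
\end{definition}

When $\partial\zeta(s,\dot\chi)\cdot\dot\chi$ is single valued, as is assumed in \cite{RT}, it equals our $\sigma\cdot\dot\chi$.

\begin{theorem}\label{main}
Under \eqref{ass}--\eqref{data}, problem \eqref{system}--\eqref{IC} has a weak solution. It satisfies $\Delta\chi\in L^2(Q)$, $\varrho\ddot\bfu,\dot c\in L^2(I;(H^1)^*)$, and $\dot w\in{\rm Meas}(I;(W^{1,r/(r-1)})^*)$ for $1\le r<5/4$. The total energy $\Etot=\Emc+\int_\Omega w\dx$ obeys
\begin{equation}\label{total}
\Etot(t)-\Etot(0)=\int_0^t\Big(\int_\Omega\bff\cdot\dot\bfu\dx+\int_\Gamma\bff_{\rm s}\cdot\dot\bfu+q_{\rm s}+\mu h_{\rm s}\dS\Big)\dt\quad\text{for a.a. }t\in I .
\end{equation}
\end{theorem}

\begin{remark}[{\sl Misprints in the original definition}]
Definition~\ref{def} corrects the formulas of \cite[Definition 4.1]{RT} in three places. In (4.10a) there, $\bfv_0$ lacks the factor $\varrho$. In the semistability conditions (4.2c) and (4.10d), the term $\alpha(\chi)(\tilde d-d)$ should be $\xi(\chi,\tilde d-d)=\alpha(\chi)(d-\tilde d)$, in agreement with the incremental problem (5.3) there. (The printed hypothesis on $d_0$ implies ours.) In the energy equality (4.10f), the two terms $\int_\Omega\alpha(\chi)d\dx$ should carry the minus sign that results from integrating $-\alpha(\chi)\dot d$ by parts, and the heat flux $q_{\rm s}$ should be absent.
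\end{remark}

\begin{remark}[{\sl Two regularity claims}]
The definition in \cite{RT} also lists $\chi\in C(\ov Q)$ and $\mu\in L^\infty(I;H^1)$. Neither holds in general under the hypotheses made there. Let $\Omega$ be the unit ball, $K=\R$, $\bbE=0$, $\alpha=1$, $\bM=\bK={\rm Id}$, and
\[
\pme=|\Ee|^2,\quad\pch=c^2+c^4,\quad\pth=\theta-\theta\ln\theta,\quad\zeta=|\dot\chi|^2,\quad\chi_0=c_0=|x|^{-1/3}\in H^1,
\]
with all other initial data and loads zero. As $\chi_0$ is unbounded, $\chi\notin C(\ov Q)$. If $\mu\in L^\infty(I;H^1)$, then $c\in L^\infty(I;H^1)$, and \eqref{w-c} gives $c(t)\to c_0$ in $L^2$ as $t\to0$. This forces $2c_0+4c_0^3\in H^1$, which is false.

The estimates in \cite[Lemmas 5.3 and 5.4]{RT} concern $\mu\in L^2(I;H^1)$ and $\Delta\chi\in L^2(Q)$, and these are the properties proved here. If $\Gamma\in C^2$, elliptic regularity for the Neumann problem then gives $\chi\in L^2(I;H^2)\subset L^2(I;C(\ov\Omega))$.
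\end{remark}

\section{Time discretisation and proof of the theorem}\label{sec:proof}

Define a convex lower semicontinuous functional $\Phi$ on $L^2$ by $\Phi(\chi)=\frac{\kappa_1}2\|\nabla\chi\|^2$ if $\chi\in H^1$ takes values in $K$, and $\Phi(\chi)=+\infty$ otherwise. The proof rests on the decomposition
\begin{equation}\label{split}
\Emc-\int_\Omega\alpha(\chi)d\dx=\cC(\dot\bfu,\chi,c)+\cW(y,d),\qquad
\cC(\bfv,\chi,c)=\frac\varrho2\|\bfv\|^2+\Phi(\chi)+\int_\Omega\pch(\chi,c)\dx .
\end{equation}
The two parts are balanced separately:
\begin{itemize}\setlength{\itemsep}{0pt}
\item The balance of $\cC$, in which the elastic forces count as loads, gives the a priori estimates and the convergence of the dissipation.
\item The balance of $\cW$ follows from minimality and semistability alone.
\end{itemize}

Besides elementary convex analysis and Sobolev space theory, we use four standard results.
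\begin{itemize}
\item[(F1)] Let $A:H^1\to(H^1)^*$ be the sum of a bounded nonnegative linear operator and a map that takes weakly convergent sequences to strongly convergent ones. If $\langle Az,z\rangle/\|z\|_{H^1}\to\infty$ as $\|z\|_{H^1}\to\infty$, then $A$ is onto (Brezis; see \cite[Chapter 2]{Rbook}).
\item[(F2)] Let $X\subset B\subset Y$ be continuously embedded Banach spaces, the first embedding being compact, and let $1\le p<\infty$. A sequence of step functions on uniform grids of size $\tau\to0$ is relatively compact in $L^p(I;B)$ if it is bounded in $L^p(I;X)$ and its backward difference quotients are bounded in $L^1(\tau,T;Y)$ \cite[Theorem 1]{DJ}.
\item[(F3)] Let $F(t,x,s,\eta)\ge0$ be a Carath\'eodory integrand, convex in $\eta$. Then $\int_QF\dx\dt$ is sequentially lower semicontinuous under strong $L^1$ convergence of $s$ and weak $L^2$ convergence of $\eta$ \cite{Io}.
\item[(F4)] If $z\in L^2(I;H^1)$ and $\dot z\in L^2(I;(H^1)^*)$, then $z\in C(I;L^2)$ and $[\|z\|^2]_0^t=2\int_0^t\langle\dot z,z\rangle\dt$ \cite[Chapter 7]{Rbook}.
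\end{itemize}

We also need two lemmas. They are variants of classical facts \cite[Lemme 3.3 and Proposition 2.17]{Br}, and we include their proofs.

\begin{lemma}[{\sc Chain rule}]\label{chain}
Let $X$ be a Hilbert space, $z\in H^1(I;X)$ and $g\in L^2(I;X^*)$. Let $F:I\to\R$ be bounded and lower semicontinuous. Suppose that, for a.a.\ $t'$ and all $t$,
\[
F(t)-F(t')\ge\langle g(t'),z(t)-z(t')\rangle-\nu(|t-t'|)\,\|z(t)-z(t')\|_X,
\]
where $\nu\ge0$ is nondecreasing and $\nu(0+)=0$. Then $F(t)=F(0)+\int_0^t\langle g,\dot z\rangle\dt$ for all $t\in I$.
\end{lemma}

\begin{proof}
Use the hypothesis for the times $t$ and $t+\lambda$ in both orders. It places $(F(t+\lambda)-F(t))/\lambda$ between two functions that tend to $\langle g,\dot z\rangle$ in $L^1_{\rm loc}(0,T)$ as $\lambda\to0$. So $F$ agrees a.e.\ with a primitive $\tilde F$ of $\langle g,\dot z\rangle$, and $F\le\tilde F$ everywhere by lower semicontinuity. Now fix $t$ and average the hypothesis over $t'$ in an interval $J\subset I$ of length $\lambda$ with endpoint $t$. The Cauchy--Schwarz inequality gives
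\[
F(t)\ge\frac1\lambda\int_J\tilde F\dt-\big(\|g\|_{L^2(J;X^*)}+\sqrt\lambda\,\nu(\lambda)\big)\|\dot z\|_{L^2(J;X)},
\]
and the right-hand side tends to $\tilde F(t)$.
\end{proof}

\begin{lemma}[{\sc Reaction of the constraint}]\label{reaction}
If $g\in\partial\Phi(\chi)$, there is $p\in L^2$ such that $(p,z)=\kappa_1(\nabla\chi,\nabla z)$ for all $z\in H^1$, $\|p\|\le\|g\|$, and $g-p\in\partial\delta_K(\chi)$ a.e.
\end{lemma}

\begin{proof}
For $\lambda>0$, let $\chi_\lambda$ be the unique minimiser of $\|z-\chi\|^2+\lambda\kappa_1\|\nabla z\|^2$ over $H^1$. Pointwise projection onto $K$ increases neither term, so $\chi_\lambda$ takes values in $K$. The function $p_\lambda=(\chi-\chi_\lambda)/\lambda$ satisfies $(p_\lambda,z)=\kappa_1(\nabla\chi_\lambda,\nabla z)$ for all $z\in H^1$. Hence
\[
\lambda(g,p_\lambda)\ge\Phi(\chi)-\Phi(\chi_\lambda)\ge\kappa_1(\nabla\chi_\lambda,\nabla(\chi-\chi_\lambda))=\lambda\|p_\lambda\|^2 ,
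\]
and $\|p_\lambda\|\le\|g\|$. As $\lambda\to0$ we have $\chi_\lambda\wto\chi$ in $H^1$, and we let $p$ be the weak limit of $p_\lambda$. Differentiating $\Phi$ along segments gives $(g-p,z-\chi)\le0$ for $K$-valued $z\in H^1$. By approximation and projection this extends to $K$-valued $z\in L^2$, which gives the pointwise inclusion.
\end{proof}

We now set up the scheme. Let $T/\tau\in\mathbb N$ and $\dd z^k=(z^k-z^{k-1})/\tau$. Let $\ell^k,h^k,q^k$ be the means of $\ell$, $h$, $\min(q_{\rm s},1/\tau)$ over $((k-1)\tau,k\tau)$. At level $0$ we take the initial data, except that $w^0=\min(w_0,1/\tau)$ and $\theta^0=\vartheta(\chi_0,w^0)$. We put $\Ee^k=\bfeps(\bfu^k)-\bbE\chi^k$, and $\bfv^k=\dd\bfu^k$ for $k\ge1$. All test functions below range over $H^1$.

\medskip\noindent Substep 1. Find $\bfu^k,\chi^k\in H^1$ and $\sigma^k\in L^2$, with $\sigma^k\in\partial\zeta(s^{k-1},\dd\chi^k)$ a.e., such that
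\begin{align}
&\varrho(\dd\bfv^k,\bfz)+(\bfS^k,\bfeps(\bfz))=\langle\ell^k,\bfz\rangle,\qquad\bfS^k:=\partial_\Ee\pme(s^{k-1})+\bbD\dd\Ee^k,\label{d-u}\\
&g^k:=\bbE^\top\bfS^k-\partial_\chi\ptot(s^{k-1})-\sigma^k\in\partial\Phi(\chi^k).\label{d-chi}
\end{align}
Substep 2. Find $\mu^k\in H^1$ and $c^k=\gamma(\chi^k,\mu^k)$ such that
\begin{equation}\label{d-c}
(\dd c^k,z)+(\bM(s^{k-1})\nabla\mu^k,\nabla z)=\langle h^k,z\rangle .
\end{equation}
Substep 3. Let $d^k$ minimise $\cW(y^k,\cdot)$ over $\{d\in H^1;\ 0\le d\le d^{k-1}\}$.

\medskip\noindent Substep 4. The function
\[
R^k=\bbD\dd\Ee^k:\dd\Ee^k+\sigma^k\cdot\dd\chi^k+\bM(s^{k-1})\nabla\mu^k\cdot\nabla\mu^k
\]
is now known. It is integrable, and nonnegative by \eqref{a-zeta2}. Choose a bounded $\tilde R^k$ with $0\le\tilde R^k\le R^k$ and $\|R^k-\tilde R^k\|_{L^1}\le\tau$. Find $0\le\theta^k\in H^1$ and $w^k=\eterm(\chi^k,\theta^k)$ such that
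\begin{equation}\label{d-heat}
(\dd w^k,z)+(\bK(s^{k-1})\nabla\theta^k,\nabla z)=\int_\Omega\big(\tilde R^k+a(\chi^k,\theta^k)\cdot\dd\chi^k-\alpha(\chi^k)\dd d^k\big)z\dx+\int_\Gamma q^kz\dS .
\end{equation}

\begin{lemma}[{\sc Solvability of the scheme}]\label{exist}
The four substeps have solutions for $k=1,\dots,T/\tau$.
\end{lemma}

\begin{proof}
\emph{Substep 1.} With $\bfG=\bfeps(\bfv)-\bbE\eta$, minimise over $(\bfv,\eta)\in H^1\times L^2$ the functional
\begin{multline*}
\int_\Omega\frac\varrho{2\tau}|\bfv-\bfv^{k-1}|^2+\Big(\frac12\bbD\bfG+\partial_\Ee\pme(s^{k-1})\Big):\bfG+\partial_\chi\ptot(s^{k-1})\cdot\eta+\zeta(s^{k-1},\eta)\dx\\
-\langle\ell^k,\bfv\rangle+\frac1\tau\Phi(\chi^{k-1}+\tau\eta).
\end{multline*}
It is convex, lower semicontinuous and, by Korn's inequality, coercive. All terms but the last are continuous, so the sum rule for subdifferentials applies. It gives \eqref{d-u}--\eqref{d-chi} for $\bfu^k=\bfu^{k-1}+\tau\bfv$ and $\chi^k=\chi^{k-1}+\tau\eta$.

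\emph{Substep 2.} Apply (F1) with unknown $\mu$. Since $\gamma$ is Lipschitz and $H^1\subset L^2$ is compact, only coercivity needs checking. For $c=\gamma(\chi,\mu)$ and any $L>0$, convexity and $\pch\ge0$ give
\[
c\mu\ge L|\mu|-\max_\pm\pch(\chi,\pm L)\ge L|\mu|-C_L(1+|\chi|).
\]
This suffices, because $L$ is arbitrary and $\|\nabla\mu\|+\|\mu\|_{L^1}$ is an equivalent norm on $H^1$.

\emph{Substep 3.} The direct method applies.

\emph{Substep 4.} Put $\eterm=\theta$ and $a=0$ for $\theta<0$, and apply (F1) with unknown $\theta$. By \eqref{a-th} and \eqref{a-th0}, the map $\theta\mapsto a(\chi^k,\theta)$ is continuous from $L^2$ to $L^4$. Hence $\theta\mapsto a(\chi^k,\theta)\cdot\dd\chi^k$ is continuous from $L^2$ to $L^{4/3}\subset(H^1)^*$, and its pairing with $\theta$ is $O(1+\|\theta\|_{H^1}^{3/2})$. Together with $\theta\eterm\ge\epsilon\theta^2$, this gives coercivity. Finally, test by $\min(\theta^k,0)$. The term with $a$ vanishes, and $w^{k-1}$, $\tilde R^k$, $-\alpha(\chi^k)\dd d^k$, $q^k$ are nonnegative. So $\theta^k\ge0$.
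\end{proof}

For a sequence $(z^k)$, let $\ov z_\tau=z^k$ and $\un z_\tau=z^{k-1}$ on $((k-1)\tau,k\tau]$, with $\ov z_\tau(0)=z^0$. Let $z_\tau$ be the piecewise affine interpolant.

\begin{lemma}[{\sc Energy estimates}]\label{est1}
For every $k$,
\begin{align}
\cC(\bfv^k,\chi^k,c^k)+\int_0^{k\tau}\!\!\int_\Omega\ov R_\tau\dx\dt&\le\cC(\bfv_0,\chi_0,c_0)+\int_0^{k\tau}P_\tau\dt,\label{C-ineq}\\
\cW(y^k,d^k)&\le\cW(y_0,d_0)+\int_0^{k\tau}(\partial_yW(y_\tau,\un d_\tau),\dot y_\tau)\dt,\label{W-ineq}
\end{align}
where
\[
P_\tau=\langle\ov\ell_\tau,\dot\bfu_\tau\rangle+\langle\ov h_\tau,\ov\mu_\tau\rangle-(\partial_y\ptot(\un s_\tau),\dot y_\tau)+(\partial_\chi\pch(\chi_\tau,\un c_\tau),\dot\chi_\tau).
\]
For small $\tau$, the following families are bounded:
\begin{gather*}
\bfu_\tau\text{ in }H^1(I;H^1),\qquad y_\tau\text{ in }H^1(I;L^2),\qquad \ov\chi_\tau,\ov d_\tau\text{ in }{\rm B}(I;H^1),\qquad\ov\mu_\tau,\ov c_\tau\text{ in }L^2(I;H^1),\\
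\bfv_\tau,c_\tau\text{ in }C(I;L^2)\cap H^1(I;(H^1)^*),\qquad \ov w_\tau\text{ in }L^\infty(I;L^1),\\
\ov\bfS_\tau,\ov\sigma_\tau,\ov g_\tau\text{ in }L^2(Q),\qquad\ov R_\tau\text{ in }L^1(Q).
\end{gather*}
\end{lemma}

\begin{proof}
Test \eqref{d-u}, \eqref{d-chi}, \eqref{d-c} by $\bfv^k$, $\dd\chi^k$, $\mu^k$ and add. Use the convexity of $\|\cdot\|^2$ and $\Phi$, and the inequality
\[
\pch(\chi^k,c^k)-\pch(\chi^{k-1},c^{k-1})\le\mu^k(c^k-c^{k-1})+\int_{(k-1)\tau}^{k\tau}\partial_\chi\pch(\chi_\tau,c^{k-1})\cdot\dot\chi_\tau\dt,
\]
which follows from convexity in $c$. Summation gives \eqref{C-ineq}. Inequality \eqref{W-ineq} follows by summation from $\cW(y^k,d^k)\le\cW(y^k,d^{k-1})$.

Next test \eqref{d-heat} by $1$. Since $d^k$ decreases within $[0,1]$, damage releases at most the heat $|\Omega|\sup\alpha$ in total. Thus
\begin{equation}\label{L1}
\|w^k\|_{L^1}\le C+\int_0^{k\tau}\!\!\int_\Omega\ov R_\tau+a(\ov\chi_\tau,\ov\theta_\tau)\cdot\dot\chi_\tau\dx\dt .
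\end{equation}
Set $m^k=1+\|\ell^k\|_{(H^1)^*}^2+\|h^k\|_{(H^1)^*}^2$ and
\[
D^k=\|\dd y^k\|^2+\|\nabla\mu^k\|^2,\qquad Y^k=1+\cC(\bfv^k,\chi^k,c^k)+\|w^k\|_{L^1}+\tau\sum_{j=1}^kD^j .
\]
Then $\int_\Omega R^k\dx\ge\epsilon D^k-C$. Since $y^k=y_0+\tau\sum_{j\le k}\dd y^j$, we also have $\|y^k\|^2+\|c^k\|^2+\|\theta^k\|_{L^1}\le CY^k$. Korn's inequality gives $\|\bfv^k\|_{H^1}^2\le C(Y^k+D^k)$, and \eqref{a-ch2} gives $\|\mu^k\|_{H^1}\le C(Y^k+\sqrt{D^k})$. By \eqref{a-th}, \eqref{growth} and Young's inequality, on the $k$th time interval and for any $\lambda>0$,
\[
|P_\tau|+|(a(\ov\chi_\tau,\ov\theta_\tau),\dot\chi_\tau)|\le\lambda D^k+C_\lambda(m^kY^k+Y^{k-1}).
\]
Add one half of \eqref{L1} to \eqref{C-ineq} and take $\lambda$ small. This yields $Y^k\le C+C\tau\sum_{j=1}^km^jY^j$. Here $\tau\sum_jm^j\le C$, and $\max_j\tau m^j\to0$ by absolute continuity of the integral. The discrete Gronwall lemma gives $Y^k\le C$ for small $\tau$.

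Now \eqref{W-ineq} bounds $\nabla d^k$, and $c^k=\gamma(\chi^k,\mu^k)$ bounds $\nabla\ov c_\tau$. The bounds on $\ov\bfS_\tau,\ov\sigma_\tau,\ov g_\tau,\ov R_\tau$ follow from \eqref{growth}. Those on $\dot\bfv_\tau$ and $\dot c_\tau$ are read off \eqref{d-u} and \eqref{d-c}.
\end{proof}

\begin{lemma}[{\sc Temperature estimates}]\label{est2}
For $1<r<5/4$, the families $\ov\theta_\tau$ and $\ov w_\tau$ are bounded in $L^r(I;W^{1,r})$, and $\dot w_\tau$ is bounded in $L^1(I;(W^{1,r/(r-1)})^*)$.
\end{lemma}

\begin{proof}
This is the argument of Boccardo and Gallou\"et \cite{BG}. Write $V=1+\ov w_\tau$ and $G=|\nabla\ov\theta_\tau|+|\nabla\ov w_\tau|$. Where $\ov\theta_\tau>0$ we have $\nabla\ov w_\tau=\partial_\theta\eterm\nabla\ov\theta_\tau+\partial_\chi\eterm\cdot\nabla\ov\chi_\tau$, and $G=0$ a.e.\ elsewhere. Hence
\[
\bK(\un s_\tau)\nabla\ov\theta_\tau\cdot\nabla\ov w_\tau\ge\epsilon G^2-C|\nabla\ov\chi_\tau|^2 .
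\]
For $0<\beta<1$, test \eqref{d-heat} by $1-(1+w^k)^{-\beta}$. This function of $w^k$ lies in $[0,1]$ and has a convex primitive lying between $0$ and $w^k$. The heat sources are bounded in $L^1$ by Lemma~\ref{est1}, so
\[
\int_QG^2V^{-1-\beta}\dx\dt\le C_\beta .
\]
Thus $V^{(1-\beta)/2}$ is bounded in $L^2(I;H^1)\subset L^2(I;L^6)$, and H\"older's inequality gives
\[
\int_QV^{5/3-\beta}\dx\dt\le\int_0^T\|V^{(1-\beta)/2}\|_{L^6}^2\|V\|_{L^1}^{2/3}\dt\le C_\beta .
\]
By Young's inequality, $G^r\le G^2V^{-1-\beta}+V^{(1+\beta)r/(2-r)}$. As $r<5/4$, the last exponent is below $5/3-\beta$ for small $\beta$. This proves the first claim. The second follows from \eqref{d-heat}, because $W^{1,r/(r-1)}\subset C(\ov\Omega)$.
\end{proof}

\begin{proposition}[{\sc Passage to the limit}]\label{conv}
Along a subsequence $\tau\to0$, the interpolants converge, in the senses given in Steps 1 and 2 below, to a weak solution with all the properties stated in Theorem~\ref{main}.
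\end{proposition}

\begin{proof}
\emph{Step 1: Compactness.}
Take a subsequence along which the families of Lemmas~\ref{est1} and \ref{est2} converge weakly in the reflexive spaces listed there. Denote the limits by $\bfu,y,\mu,c,\bfS,\sigma,g,\theta,w$. By the Arzel\`a--Ascoli theorem and (F2),
\[
\bfu_\tau\to\bfu,\ \ \chi_\tau\to\chi\ \text{ in }C(I;L^2),\qquad \dot\bfu_\tau\to\dot\bfu,\ \ \ov c_\tau\to c\ \text{ in }L^2(Q),\qquad\ov w_\tau\to w\ \text{ in }L^1(Q).
\]
By continuity of translations, the other interpolants of $\bfv^k,c^k,w^k$ have the same strong limits. The three interpolants of $y^k$ differ by $O(\sqrt\tau)$ in $L^2$, uniformly in $t$. Since $\vartheta$ is Lipschitz, $\ov\theta_\tau$ and $\un\theta_\tau$ tend to $\theta=\vartheta(\chi,w)\ge0$ in $L^1(Q)$. Convergence in measure gives $\mu=\partial_c\pch(\chi,c)$, and Fatou's lemma gives $w\in L^\infty(I;L^1)$. For every $t$ we have $\bfv_\tau(t)\wto\dot\bfu(t)$ and $c_\tau(t)\wto c(t)$ in $L^2$. In particular $\bfu,\dot\bfu,\chi,c$ take their initial values. By (F4), $\dot\bfu,c\in C(I;L^2)$.

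For $d$ we use Helly's argument. Extract a subsequence such that $\ov d_\tau(t)$ converges in $L^1$ on a countable dense set of times containing $0$ and $T$. The integral of the limit over $\Omega$ is monotone in $t$. At every time where it does not jump, $\ov d_\tau(t)$ converges in $L^1$ by squeezing. A further extraction handles the countably many jumps. With the $H^1$ bound we obtain
\begin{equation}\label{d-conv}
\ov d_\tau(t)\to d(t)\quad\text{weakly in }H^1\text{ and strongly in }L^2,\quad\text{for every }t\in I .
\end{equation}
The limit is nonincreasing, starts at $d_0$, and lies in ${\rm B}(I;H^1)\cap{\rm BV}(I;L^1)$. Also $\un d_\tau\to d$ in $L^1(Q)$, because $\|\un d_\tau-\ov d_\tau\|_{L^1(Q)}\le\tau|\Omega|$.

\medskip\noindent\emph{Step 2: Strong convergence of the strain.}
Fix $t\in I$ and test \eqref{d-u} on $(0,t)$ by $\bfz_\tau=\bfu_\tau-\bfu$. The load term tends to $0$, since $\ov\ell_\tau\to\ell$ strongly. By Step 1, so does the inertial term, which equals $\varrho(\bfv_\tau(t),\bfz_\tau(t))-\varrho\int_0^t(\bfv_\tau,\dot\bfz_\tau)\dt$. Since $\chi_\tau\to\chi$ strongly, we get $\int_0^t(\ov\bfS_\tau,\Ee_\tau-\Ee)\dt\to0$. Subtracting $\int_0^t(\bbD\dot\Ee,\Ee_\tau-\Ee)\dt\to0$ gives
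\begin{align*}
\tfrac12\big\|\bbD^{1/2}(\Ee_\tau-\Ee)(t)\big\|^2
&=-\int_0^t(\partial_\Ee\pme(\un\Ee_\tau,\un\chi_\tau,\un d_\tau),\un\Ee_\tau-\Ee)\dt+o(1)\\
&\le-\int_0^t(\partial_\Ee\pme(\Ee,\un\chi_\tau,\un d_\tau),\un\Ee_\tau-\Ee)\dt+o(1).
\end{align*}
The inequality is convexity in $\Ee$. In the last integral the first factor converges strongly in $L^2(Q)$, and the second tends weakly to $0$. Hence
\begin{equation}\label{y-conv}
y_\tau(t),\ \ov y_\tau(t),\ \un y_\tau(t)\to y(t)\quad\text{in }L^2\text{ for every }t>0,
\end{equation}
and so also in $L^2(Q)$. Thus $\un s_\tau\to s$ in $L^1(Q)$. By \eqref{a-th}, \eqref{growth} and Vitali's theorem, the functions
\[
\partial_y\ptot(\un s_\tau),\qquad\partial_\chi\pch(\chi_\tau,\un c_\tau),\qquad a(\ov\chi_\tau,\ov\theta_\tau),\qquad\partial_yW(y_\tau,\un d_\tau)
\]
converge strongly in $L^2(Q)$ to their values at $s$. The matrices $\bM(\un s_\tau)$ and $\bK(\un s_\tau)$ are bounded and converge in measure.

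\medskip\noindent\emph{Step 3: Limit equations and the balance of $\cC$.}
We can now pass to the limit in \eqref{d-u}--\eqref{d-c}, using that subdifferentials are closed under strong--weak convergence. We find $\bfS=\partial_\Ee\pme(s)+\bbD\dot\Ee$ and, for a.a.\ $t$,
\begin{equation}\label{lim}
\begin{gathered}
\varrho\langle\ddot\bfu,\bfz\rangle+(\bfS,\bfeps(\bfz))=\langle\ell,\bfz\rangle,\qquad
\langle\dot c,z\rangle+(\bM(s)\nabla\mu,\nabla z)=\langle h,z\rangle,\\
g=\bbE^\top\bfS-\partial_\chi\ptot(s)-\sigma\in\partial\Phi(\chi).
\end{gathered}
\end{equation}
This gives \eqref{w-u} and \eqref{w-c}. So far $\sigma$ is only a weak limit, and we define $R$ by \eqref{R} with this $\sigma$.

We claim that the three terms of $\cC(\dot\bfu,\chi,c)$ are absolutely continuous on $I$, with derivatives
\[
\varrho\langle\ddot\bfu,\dot\bfu\rangle,\qquad(g,\dot\chi),\qquad\langle\dot c,\mu\rangle+(\partial_\chi\pch(\chi,c),\dot\chi).
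\]
For the first term this is (F4). The other two are lower semicontinuous in $t$, and bounded by \eqref{C-ineq} and lower semicontinuity. Lemma~\ref{chain} applies to $\Phi(\chi)$ with $\nu=0$. For the third term, apply it to $z=(\chi,c)$ in $X=L^2\times(H^1)^*$. Its hypothesis follows from
\[
\big[\pch(\chi,c)\big]_{t'}^{t}\ge\mu(t')\,[c]_{t'}^t+\int_0^1\partial_\chi\pch\big(\chi(t')+\lambda[\chi]_{t'}^t,\,c(t)\big)\,{\rm d}\lambda\cdot[\chi]_{t'}^t ,
\]
because the integrand is a uniformly continuous $L^2$-valued function of $(\lambda,t',t)$. This proves the claim. Inserting \eqref{lim}, we obtain for every $t$
\begin{equation}\label{C-eq}
\big[\cC(\dot\bfu,\chi,c)\big]_0^t+\int_0^t\!\!\int_\Omega R\dx\dt=\int_0^tP\dt,
\end{equation}
where $P=\langle\ell,\dot\bfu\rangle+\langle h,\mu\rangle-(\partial_y\pme(s),\dot y)-(a(\chi,\theta),\dot\chi)$. Continuity of $\Phi(\chi)$ also shows that $\chi\in C(I;H^1)$.

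\medskip\noindent\emph{Step 4: The dissipation and the flow rule for $\chi$.}
By Step 2, $\int_0^TP_\tau\dt\to\int_0^TP\dt$. By Step 1 and (F3), the lower limit of $\cC(\bfv_\tau,\chi_\tau,c_\tau)(T)$ is at least $\cC(\dot\bfu,\chi,c)(T)$. Comparing \eqref{C-ineq} with \eqref{C-eq} therefore gives
\begin{equation}\label{limsup}
\limsup_{\tau\to0}\int_Q\ov R_\tau\dx\dt\le\int_QR\dx\dt .
\end{equation}
Let $\eta\in L^2(Q;\R^N)$ and let $z:Q\to[0,1]$ be measurable. The subgradient inequality reads
\[
\ov\sigma_\tau\cdot\dot\chi_\tau\ge\zeta(\un s_\tau,\dot\chi_\tau)-\zeta(\un s_\tau,\eta)+\ov\sigma_\tau\cdot\eta .
\]
Apply (F3) to $z\zeta(\un s_\tau,\dot\chi_\tau)$ and to the two quadratic terms of $z\ov R_\tau$, and dominated convergence to $z\zeta(\un s_\tau,\eta)$. The result is
\begin{equation}\label{key}
\liminf_{\tau\to0}\int_Qz\ov R_\tau\dx\dt\ge\int_Qz\big(R+\zeta(s,\dot\chi)-\zeta(s,\eta)+\sigma\cdot(\eta-\dot\chi)\big)\dx\dt .
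\end{equation}
With $z=1$ and $\eta$ arbitrary, \eqref{limsup} and \eqref{key} say that $\sigma\in\partial\zeta(s,\dot\chi)$ a.e. With $\eta=\dot\chi$, and \eqref{key} used for both $z$ and $1-z$, they say that $\int_Qz\ov R_\tau\dx\dt\to\int_QzR\dx\dt$. That is,
\begin{equation}\label{R-conv}
\ov R_\tau\wto R\quad\text{in }L^1(Q).
\end{equation}

Lemma~\ref{reaction} splits $g=p+\sigma_{\rm r}$, with $p=-\kappa_1\Delta\chi$ and $\sigma_{\rm r}\in\partial\delta_K(\chi)$ both in $L^2(Q)$. Since also $p\in\partial\Phi(\chi)$, Lemma~\ref{chain} gives $\int_0^T(p,\dot\chi)\dt=[\Phi(\chi)]_0^T$. Now integrate $\zeta(s,z)-\sigma\cdot(z-\dot\chi)\ge\zeta(s,\dot\chi)$ over $Q$ for $z\in L^2(I;H^1)$, and substitute $\sigma$ from \eqref{lim}. This is \eqref{w-chi}.

\medskip\noindent\emph{Step 5: Semistability and the balance of $\cW$.}
Each $d^k$ is semistable at $y^k$, since every competitor in \eqref{semi} is admissible in Substep 3. Fix $t>0$ and omit it from the notation. Given $\tilde d\in H^1$ with $0\le\tilde d\le d$, put
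\[
b=d-\tilde d\ge0,\qquad\tilde d_\tau=(\ov d_\tau-b)^+ .
\]
Then $0\le\tilde d_\tau\le\ov d_\tau$, $\tilde d_\tau\to\tilde d$ in $L^2$, and $|\nabla\tilde d_\tau|\le|\nabla\ov d_\tau-\nabla b|$. Therefore
\begin{align*}
0&\le\cW(\ov y_\tau,\tilde d_\tau)-\cW(\ov y_\tau,\ov d_\tau)\\
&\le\int_\Omega W(\ov y_\tau,\tilde d_\tau)-W(\ov y_\tau,\ov d_\tau)+\frac{\kappa_2}2|\nabla b|^2-\kappa_2\nabla\ov d_\tau\cdot\nabla b\dx .
\end{align*}
The last integral is affine in $\nabla\ov d_\tau$. By \eqref{d-conv} and \eqref{y-conv} it tends to $\cW(y,\tilde d)-\cW(y,d)$. This proves \eqref{w-d}, the case $t=0$ being an assumption.

We next show that, for every $t\in I$,
\begin{equation}\label{W-eq}
\big[\cW(y,d)\big]_0^t=\int_0^t(\partial_yW(y,d),\dot y)\dt .
\end{equation}
The inequality $\le$ is the limit of \eqref{W-ineq}. For the converse, let $t_i=it/n$ and put $d_n=d(t_i)$ on $(t_{i-1},t_i]$. Semistability at $t_{i-1}$, with the competitor $d(t_i)$, gives
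\[
\big[\cW(y,d)\big]_{t_{i-1}}^{t_i}\ge\cW(y(t_i),d(t_i))-\cW(y(t_{i-1}),d(t_i))=\int_{t_{i-1}}^{t_i}(\partial_yW(y,d_n),\dot y)\dt .
\]
By monotonicity, $\|d_n-d\|_{L^1((0,t)\times\Omega)}\le|\Omega|t/n$. Sum over $i$ and let $n\to\infty$, using dominated convergence. This proves \eqref{W-eq}. In view of \eqref{split}, the sum of \eqref{C-eq} and \eqref{W-eq} is \eqref{w-en}.

\medskip\noindent\emph{Step 6: The heat equation and the total energy.}
Put $A^k=\alpha(\chi^k)$ and $\omega^k=w^k+A^kd^k$, so that $\dd\omega^k=\dd w^k+A^k\dd d^k+d^{k-1}\dd A^k$. For $z\in W^{1,\infty}(Q)$ with $z(T)=0$, equation \eqref{d-heat} becomes
\begin{multline*}
\int_Q\bK(\un s_\tau)\nabla\ov\theta_\tau\cdot\nabla z-\omega_\tau\dot z-\big(\ov R_\tau+a(\ov\chi_\tau,\ov\theta_\tau)\cdot\dot\chi_\tau+\un d_\tau\dot A_\tau\big)z\dx\dt\\
=\int_\Sigma\ov q_\tau z\dS\dt+\int_\Omega\omega^0z(0)\dx+O(\tau).
\end{multline*}
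Here $\omega_\tau\to\omega:=w+\alpha(\chi)d$ in $L^1(Q)$, and the data $\ov q_\tau$, $\omega^0$ converge in $L^1$. The functions $A_\tau$ are bounded in $H^1(I;L^2)$ and tend to $\alpha(\chi)$, so $\dot A_\tau\wto\alpha'(\chi)\cdot\dot\chi$ in $L^2(Q)$. By Step 2 and \eqref{R-conv}, the limit is \eqref{w-heat}.

Equation \eqref{w-heat} shows that $\dot\omega\in L^1(I;(W^{1,r/(r-1)})^*)$. Since $\alpha(\chi)d\in{\rm BV}(I;L^1)$, the derivative $\dot w$ is a measure with values in the same dual space. Taking $z$ independent of $x$ in \eqref{w-heat} gives, for a.a.\ $t$,
\[
\int_\Omega\omega(t)\dx=\int_\Omega w_0+\alpha(\chi_0)d_0\dx+\int_0^t\Big(\int_\Omega H\dx+\int_\Gamma q_{\rm s}\dS\Big)\dt .
\]
Adding \eqref{w-en} yields \eqref{total}. This proves the proposition and Theorem~\ref{main}.
\end{proof}

\begin{remark}[{\sl Hypotheses that were not needed}]
The proof does not use the following assumptions of \cite{RT}: the $C^2$ regularity of $\Gamma$; the coercivity, strong convexity and joint semiconvexity of $\pme$; the single-valuedness and strict convexity of $\eta\mapsto\partial\zeta(s,\eta)\cdot\eta$; the bound on $\alpha''$ and the positivity of $\inf\alpha$; and the conditions $c_0\in H^1$ and $h_{\rm s}\ge0$. For example, $\pme=\frac12d^2\,\mathbb C\Ee:\Ee$ with $\mathbb C$ positive semidefinite is admissible. The elastic moduli may thus degenerate completely, provided the viscosity does not.
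\end{remark}

\end{document}
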